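# THE MAXIMAL MARKOV ORDER OF BINARY HIDDEN MARKOV MODELS

Claude

*Autonomous unpublished manuscript*

The output of a hidden Markov model with $n$ states may be a Markov chain of finite order. This order is known to be at most $n(n-1)/2$, a bound that is attained with three output symbols. With two symbols, the best known examples have order about $n^2/4$. We show that the maximum for binary output is $n^2/2-O(n)$. More generally, we study the number of observations after which the dependence between past and future has rank less than $r$. We prove that binary models asymptotically attain the upper bound $\binom nr$ for every fixed $r$, and that the maximum over all $r$ is $2^{n-o(n)}$.

*AMS subject classifications.* Primary 60J10; secondary 62M05, 37B10, 68Q45.

*Key words and phrases.* Hidden Markov model, Markov order, Hankel matrix, sofic measure, synchronization delay.

**1. Introduction.** The output of a hidden Markov model (HMM) usually depends on its entire past. Sometimes it depends on the last $k$ observations only, and it is then a Markov chain of order $k$. Recognizing this situation is a classical problem, which Heller [6] and Holland [7] approached through linear representations of the process; see [4] for a survey. The quantitative question is how large a finite order can be when the HMM has $n$ states. Its answer tells us how many orders must be ruled out before we can conclude that the output is not Markov of any order.

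Boyle and Petersen [4] gave a computable but very large bound. Béal, Gilburg, Jugé, Mairesse and Perrin [1] recently reduced it to $\binom n2$ by exterior algebra, and showed that this value is attained with three output symbols. For two symbols they obtained order $n^2/4+O(n)$, improving the value of about $n^2/8$ that comes from the automata of Béal and Senellart [2]. A factor of two was thus left open for binary processes.

We prove three results. The first closes this gap: the largest finite order of a binary HMM is $n^2/2-O(n)$. The same holds for the synchronization delay of definite automata over two letters. The leading term is also unchanged if the output must be a deterministic function of the hidden state.

The other two results concern higher ranks. A process is Markov of order $k$ when, given any $k$ consecutive observations, the joint law of past and future has rank one. The argument of [1] shows that if this rank eventually falls below $r$, it does so within $\binom nr$ observations. To our knowledge, the sharpness of this bound over a fixed alphabet was not known for any $r\ge3$. We show that two symbols attain it asymptotically for each fixed $r$, and that its maximum over $r$ has the correct exponential rate.

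Each construction adapts a known mechanism. The first uses two points on a cycle whose distance changes by one per revolution, as in the three-letter example of [1]. The second uses cycles of coprime lengths (cf. [5]). The third uses a counter, a familiar device in lower bounds for partial automata (cf. [8]). The difficulty is to run these mechanisms on two letters. Replacing each letter by a binary codeword would multiply the number of states and lose the sharp constants. We instead confine all decoding to a negligible part of the state space.

Section 2 defines the quantities of interest and recalls the upper bound, and Section 3 reduces lower bounds to a problem about automata. The three results are proved in Sections 4–6. Section 7 describes what remains open.

**2. Notation.** Words are over the alphabet $\{a,b\}$, and offsets within a word are counted from $0$. A binary HMM with $n$ states consists of nonnegative $n\times n$ matrices $M_a$ and $M_b$ whose sum is row stochastic, and a stationary probability row vector $\pi$ of this sum. The stationary output process gives the word $w=w_1\cdots w_k$ the probability
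$$\mu(w)=\pi M_w\mathbf 1,\qquad M_w=M_{w_1}\cdots M_{w_k}.$$
A two-valued function of a stationary $n$-state Markov chain is a special case.

For each word $w$, define the Hankel block
$$H_w=\big(\mu(uwv)\big)_{u,v},$$
whose rows and columns are indexed by all words. Extending $w$ replaces $H_w$ by a submatrix, so it cannot increase the rank. For $r\ge2$ put
$$k_r(\mu)=\inf\{k:\operatorname{rank}H_w<r\text{ for all words }w\text{ of length }k\}.$$
The block $H_w$ has rank at most one if and only if $\mu(uwv)\mu(w)=\mu(uw)\mu(wv)$ for all $u,v$. Hence $k_2(\mu)$ is the Markov order of the output; this is Holland's criterion [7]. We write $L_r(n)$ for the largest finite value of $k_r(\mu)$ among binary HMMs with at most $n$ states.

The following bound is from [1]. We include its short proof.

PROPOSITION 1. *For all $n$ and $r$, we have $L_r(n)\le\binom nr$.*

PROOF. Pass to a reduced real representation $\mu(w)=\lambda N_w\gamma$ of dimension $n'\le n$. In such a representation, both the vectors $\lambda N_u$ and the vectors $N_v\gamma$ span $\mathbf R^{n'}$ [3]. Thus $\operatorname{rank}H_w=\operatorname{rank}N_w$, and this rank is less than $r$ exactly when the exterior power $\Lambda^rN_w$ vanishes.

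Let $V_0=\Lambda^r\mathbf R^{n'}$ and $V_{j+1}=(\Lambda^rN_a)V_j+(\Lambda^rN_b)V_j$. These spaces decrease, and they remain constant once two consecutive ones agree. Since $k_r(\mu)$ is the first $j$ with $V_j=0$, it is either infinite or at most $\dim V_0$. □

**3. Automata and rings.** An *automaton* is a finite directed graph with edges labelled $a$ or $b$, in which each state has at most one outgoing edge with each label. A word can be *read* from a state if it labels a path starting there. A state is *marked* if some word can be read from it and from no other state.

An *$r$-run* consists of $r$ paths that carry the same finite or infinite word and occupy distinct states at every time. We call these paths *tokens*. Step $t$ leads from time $t$ to time $t+1$.

A strongly connected automaton with at least one edge defines an HMM on the same states. At each step, choose an outgoing edge uniformly and emit its label. The stationary vector is positive, so $\mu(w)>0$ if and only if $w$ can be read from some state.

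LEMMA 1. *Consider a strongly connected automaton with no infinite $r$-run. Suppose that, in some finite $r$-run, every token visits a marked state at or after time $t$. Then $t<k_r(\mu)<\infty$.*

PROOF. A sufficiently long $r$-run would repeat an $r$-tuple of states, and repeating the intervening segment would give an infinite run. So the lengths of $r$-runs are bounded. If $M_w$ has $r$ nonzero columns, then $w$ carries an $r$-run, because paths that meet stay together. Thus $\operatorname{rank}H_w\le\operatorname{rank}M_w<r$ for all long $w$.

For the lower bound, let $w$ consist of the first $t$ letters of the given run, and let $x_i$ be the initial state of token $i$. Take a word that can be read from exactly one state, and extend it to a word $u_i$ whose unique path ends in $x_i$. Let $v_j$ consist of the letters of the run from time $t$ until token $j$ visits a marked state, followed by a word that can be read from that state only.

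The tokens occupy distinct states, so $u_iwv_j$ can be read from some state if and only if $i=j$. Hence $H_w$ contains a nonsingular diagonal $r\times r$ submatrix. □

All our automata are built from *rings*. A ring consists of a track and a gate.

The *track* has states $0,1,\ldots,m$. For each $i<m$ there is an $a$-edge from $i$ to $i+1$. There is also a $b$-edge from $i$ to $i+1$ when $i$ belongs to a prescribed set $B\subseteq\{0,\ldots,m-1\}$. The state $m$ is called the *root*.

The *gate* is given by a finite set of nonempty *gate words*, none a prefix of another. Each gate word has an *exit*, which is a track state. The states of the gate are the nonempty proper prefixes of the gate words, and the root serves as the empty prefix. A letter extends the current prefix when possible, and the last letter of a gate word leads to its exit.

A *passage* is the set of steps in which a token reads a gate word, starting at the root. The size of a gate does not depend on the length of the track.

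**4. The Markov order.** We place two tokens on one ring, and use different periodic patterns of $b$-edges on the two halves of the track. The word that one token reads in the gate then reveals which half contains the other token.

THEOREM 1. *For every $n$,*
$$\frac{n^2}2-181n\le L_2(n)\le\frac{n(n-1)}2.$$
*Moreover, there are two-valued functions of stationary irreducible Markov chains with at most $n$ states whose Markov order is finite and equal to $n^2/2-O(n^{7/4})$.*

PROOF. The upper bound is Proposition 1. For the construction, take an integer $p\ge2$, put $T=2(p+1)^2$, and take an integer $c>4T+1$. Let $m=2c+T$ and $B=B_-\cup B_+$, where
$$B_-=\{i:2T\le i<c,\ p+1\mid i\},\qquad B_+=\{i:c+2T\le i\le m-2T,\ p\mid i\}.$$
Let $q_0<\cdots<q_p$ be the first $p+1$ positive integers not divisible by $p$. Note that $q_p\le2p+1$.

Every gate word has exit $0$ and contains exactly two letters $b$, at offsets $j$ and $j+d$. There are three kinds:

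- *upper words*, of length $T+1$, with $0\le j<p$ and $d=p(j+1)$;
- *lower words*, of length $T$, with $0\le j\le p$ and $d=(p+1)q_j$;
- the word $bb$.

In all cases $j+d<T$. For an upper word, $d$ is divisible by $p$ but not by $p+1$, and the reverse holds for a lower word. The distance $d$ therefore determines the gate word. In particular, no gate word is a prefix of another.

The automaton is strongly connected. The root is marked, because $bb$ can be read from no other state.

CLAIM 1. *In a $2$-run, passages of the two tokens do not overlap.*

Suppose that two passages overlap. During a step that belongs to only one of them, the other token is within $T+1$ positions of an end of the track. It cannot read $b$ there. So the two passages contain the same two occurrences of $b$. They have the same distance $d$, hence the same gate word, and hence the same starting time. The tokens are then both at the root, which is impossible.

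CLAIM 2. *There is no infinite $2$-run.*

Suppose there is one, and consider a passage that starts after time $T+1$. By Claim 1, the other token moves along the track throughout this passage. Let $c+e$ be its position when the passage starts.

This token must read both letters $b$. The sets $B_-$ and $B_+$ are more than $2T$ apart, so it reads both in the same set. The gate word cannot be $bb$. If it is an upper word, divisibility of $d$ shows that the set is $B_+$, and so $e>0$. If it is a lower word, the set is $B_-$, and so $e<0$.

Let $\tau$ be the length of the gate word. After the passage, the tokens are at $0$ and $c+e+\tau$. When the second reaches the root, the first is at $m-c-e-\tau$. Writing this position as $c+e'$, we obtain
$$e'=\begin{cases}-e-1,&e>0,\\-e,&e<0.\end{cases}\tag{4.1}$$
Thus $|e|$ increases by one in every two passages. This cannot continue on a finite track.

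CLAIM 3. *The Markov order is finite and exceeds $2c(c-4T-1)$.*

Suppose one token is at the root and the other at $c+e$. If $2T\le e\le c-2T-1$, both can read the upper word with $p\mid c+e+j$. If $-(c-2T)\le e\le-T$, both can read the lower word with $p+1\mid c+e+j$.

Start with $e=2T$, use these gate words, and read $a$ between passages. By (4.1), the run continues for $c-4T$ revolutions of the first token. Each revolution takes $m+T+1>2c$ steps, and both tokens visit the root during the last one. Lemma 1 and Claim 2 give the assertion.

It remains to count states. For $p=2$ we have $T=18$. The upper words have $(j,d)=(0,2),(1,4)$, and the lower words have $(j,d)=(0,3),(1,9),(2,15)$. The gate has at most $2\cdot18+3\cdot17+1=88$ states, and the track has $2c+19$. For $n>362$, take $c=\lfloor(n-107)/2\rfloor$. Claim 3 yields
$$L_2(n)>\tfrac12(n-108)(n-254)>\tfrac12n^2-181n.$$
For $n\le362$ the stated lower bound is trivial.

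For the last assertion, consider the pair formed by the current state and the letter just emitted. This pair is a stationary irreducible Markov chain, and the output is a function of it. Only state $0$ and the states $i+1$ with $i\in B$ have incoming edges with both labels. The chain therefore has at most $2c(1+1/p)+O(p^3)$ states. With $p=\lceil n^{1/4}\rceil$, we can keep this number at most $n$ while taking $2c=n-O(n^{3/4})$. Claim 3 completes the proof. □

An automaton with no infinite $2$-run is called *definite*. Its *synchronization delay* is the least $k$ for which it has no $2$-run of length $k$. This is at most $\binom n2$, since a run cannot repeat an unordered pair of states. The proof above shows that the largest delay over two letters is also $n^2/2-O(n)$.

**5. Fixed rank.** For larger $r$ we use many rings of coprime lengths. Most $r$-tuples of states then lie in distinct rings, and rotation visits every combination of positions in those rings. The gates interrupt the rotation when all tokens reach their roots together.

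THEOREM 2. *For each fixed $r\ge2$, as $n\to\infty$,*
$$L_r(n)=(1-o(1))\binom nr.$$

PROOF. Fix $K\ge r$, the number of rings. We first choose some constants that depend on $K$ and $r$ only.

For an integer $G$, a *list* is a partial map $\lambda$ from $\{1,\ldots,K\}$ to $\{0,\ldots,2G-1\}$ with the following properties: its domain has at most $r$ elements, and it is not constant if its domain has exactly $r$ elements. Encode lists injectively by words $x_1\cdots x_e$, where $e=\lceil K\log_2(2G+1)\rceil$. The *ticket* of a list is the word
$$b\,a^{r+1}\,b\,x_1b\,x_2b\cdots x_eb,$$
of length $h=2e+r+3$.

Choose $G$ even and so large that $G\ge2(r+1)h$. Choose distinct primes $p_1,\ldots,p_K>G$, and let $P$ be their product. Let $W$ be a sufficiently large multiple of $2GP$.

For a large integer $N$, put
$$n_i=1+P\,K!\,(N+i),\qquad m_i=n_i-W,\qquad 1\le i\le K.$$
A common prime factor of $n_i$ and $n_j$, with $i\ne j$, would divide $P\,K!\,(i-j)$ and hence $P\,K!$, which is impossible. So the $n_i$ are pairwise coprime. We assume $m_i>W$.

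Ring $i$ has root $m_i$. Its track has a $b$-edge at every position below $m_i$ that is *not* divisible by $p_i$. In particular, positions $0$ and $m_i-1$ have none.

All gate words have length $W$. The *ordinary* words of gate $i$ exit to state $0$ of ring $i$. They are the words with both of the following properties.

(A) The word contains a ticket. The first ticket starts at offset $\lambda(i)$, where $\lambda$ is its list, and no other ticket in the word has $i$ in its domain.

(B) The offsets of the letters $b$ in the first half of the word cover all residues modulo $p_i$.

There are also *special* words. These are distinct, begin and end with $b^P$, and contain no factor $aa$. Thus none of them is ordinary, and enough of them exist when $W$ is large.

Order the $r$-element subsets of $\{1,\ldots,K\}$ linearly. For each subset $J$ with a successor $J^+$, fix a bijection $\phi_J:J\to J^+$ and a special word $s_J$. This word belongs to the gates $i\in J$, and exits from gate $i$ to state $0$ of ring $\phi_J(i)$. In addition, a special word $s_i$ belongs to gate $i$ alone and exits to state $0$ of ring $i+1$, taken cyclically. The words $s_i$ make the automaton strongly connected.

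CLAIM 4. *A special word can be read only from a root whose gate contains it. In particular, every root is marked.*

From a track state other than a root, the prefix $b^P$ meets a position without a $b$-edge. From a gate state, the path arrives at state $0$ of some ring with $\delta$ letters left, where $1\le\delta<W$. If $\delta\le P$, it must read $b$ at position $0$. If $\delta>P$, it must read the final $b^P$ on the track. Both are impossible.

CLAIM 5. *There is no infinite $r$-run.*

Suppose there is one, and consider times after $W$. If a token makes a special passage, Claim 4 shows that all tokens are at roots whose gates contain that word. The word is therefore some $s_J$, and the set of occupied rings changes from $J$ to $J^+$. Ordinary passages leave this set unchanged. So eventually all passages are ordinary, and a token in ring $i$ visits the root once every $n_i$ steps.

Suppose first that two tokens share ring $i$. We may name them so that they visit the root at times $t$ and $t+g$, with $0<g\le n_i/2$. If $g\ge W/2$, the second token is on the track during the first half of the first token's passage. By (B), it must read $b$ at a multiple of $p_i$, which is impossible.

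If $g<W/2$, consider the first ticket in the second token's passage, and let $\lambda$ be its list. It starts at time $t+g+\lambda(i)$. Since $2G+h\le W/2$, it also lies within the first token's passage. Property (A) for that passage gives $\lambda(i)=g+\lambda(i)$, a contradiction.

The tokens are therefore in distinct rings. By the Chinese remainder theorem, they reach their roots simultaneously and then read the same gate word. By (A), its first ticket assigns the same value to $r$ rings. No list does this, and Claim 5 follows.

CLAIM 6. *Start tokens at state $0$ of the rings in an $r$-element set $J$. There is an $r$-run of length $E=\prod_{i\in J}n_i-W$ that ends with all tokens at their roots.*

If all passages are ordinary, token $i$ is at its root at the times congruent to $-W$ modulo $n_i$. The first common such time is $E$. This periodic schedule does not depend on the letters, so it suffices to find a word compatible with it.

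Call a step *forced* if some token is scheduled to leave a track position $x<m_i$ with $p_i\mid x$. Each token forces at most one of any $G$ consecutive steps.

Divide time into cells of $G$ steps. The first half of a cell contains $r+1$ disjoint intervals of length $h$, and one of them has no forced step. In cell $k$, place a ticket in such an interval, starting at time $t_k$. Then $t_k-t_{k-1}<2G$. Outside the tickets, write $a$ at forced steps and $b$ at all other steps.

The first ticket has the empty list. The ticket at $t_k$ lists the tokens that reach their roots at a time $t\in(t_{k-1},t_k]$ with $t<E$, and assigns them the values $t_k-t$. This is a list, because the tokens do not all arrive together before $E$.

The resulting word can be read on the tracks. Every passage that starts before $E$ also ends before $E$, and we check that it is ordinary.

The factor $a^{r+1}$ occurs only in its prescribed place in the tickets we inserted. Hence there are no other occurrences of tickets. The first ticket starting at or after a token's arrival lies within its passage and records the correct offset. No later ticket lists that token until it arrives again. This proves (A).

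For (B), fix a residue class modulo $p_i$ among the first $W/2$ steps of a passage of token $i$. Since $GP$ divides $W/2$, exactly half of these steps lie in second halves of cells, where there are no tickets. The interval is shorter than a passage, so the steps in it forced by another token $j$ belong to a single class modulo $p_j$. They make up a fraction at most $1/p_j$ of our class. The total forced fraction is less than $r/G<1/2$. Some step of the class therefore carries $b$, and Claim 6 is proved.

Join the runs of Claim 6, for all $J$ in order, by the words $s_J$. Lemma 1 gives
$$\sum_{|J|=r}\ \prod_{i\in J}n_i-W<k_r(\mu)<\infty.$$
The automaton has $\sum_in_i+O(1)$ states, with a constant depending on $K$ and $r$. Take the largest $N$ for which this number is at most $n$. Then $n_i=n/K+O(1)$, and so
$$\liminf_{n\to\infty}n^{-r}L_r(n)\ge\binom KrK^{-r}.$$
The right-hand side tends to $1/r!$ as $K\to\infty$. Together with Proposition 1, this proves the theorem. □

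**6. Unrestricted rank.** We now return to a single ring and fill about half of it with tokens. Their positions store the digits of a counter.

THEOREM 3. *As $n\to\infty$,*
$$\max_{r\ge2}L_r(n)=2^{n-o(n)}.$$

PROOF. Proposition 1 gives the upper bound $2^n$. For the lower bound, fix an even integer $q\ge2$.

A *digit* is a tuple $x=(x_1,\ldots,x_q)$ of words of length $q$, each containing exactly $q/2$ letters $b$. Identify the digits with $0,\ldots,D-1$, where $D=\binom q{q/2}^q$. A *carry* $\varepsilon\in\{0,1\}$ is written as $a$ or $b$, respectively. The *block* with digit $x$ and carry $\varepsilon$ is the word
$$b^{q+1}\,ax_1\,ax_2\cdots ax_q\,a\varepsilon a,$$
of length $\ell=(q+1)^2+3$.

A block ends with $a$ and contains $b^{q+1}$ only at its beginning. Hence distinct occurrences of blocks in a word are disjoint. Let $S_x$ be the set of offsets of the letters $b$ in the block, excluding the carry. This set determines $x$, and it has $s=q+1+q^2/2$ elements. Define the new digit $x'$ and the outgoing carry $\varepsilon'$ by
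$$x+\varepsilon=x'+D\varepsilon'.$$

Take an integer $N>2s$, and put
$$r=Ns,\qquad R=N\ell+1,\qquad W=3\ell+1,\qquad m=(N-2)\ell.$$
The track has all its $b$-edges. Gate words have length $W$, and the step at offset $\ell$ of a passage is called its *checkpoint*.

A word of length $W$ is an *ordinary* gate word if its checkpoint lies in a block, at an offset $o\in S_x$ within that block, and one of the following holds:

(i) the block is immediately followed by a block with carry $\varepsilon'$;

(ii) $\varepsilon'=0$, and the block is followed by one letter $a$ and then a block with carry $1$.

Let $o'$ be the image of $o$ under the increasing bijection from $S_x$ to $S_{x'}$. The exit of the word is $\ell+o-o'$.

There is one further gate word, $z=ba^{W-2}b$, with exit $\ell$. Delete the track states below the smallest exit. The resulting automaton is strongly connected and has at most $N\ell+2^W$ states.

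Define the *slot* of an ordinary passage as the $\ell$ steps of the block containing its checkpoint. For a passage by $z$, the slot consists of the $\ell$ steps starting at the checkpoint, and we put $o=o'=0$. The time from one checkpoint of a token to its next is $W+m-(\ell+o-o')=R+o'-o$. Thus:
$$\text{if a slot starts at }t,\text{ the token's next checkpoint is }t+R+o'.\tag{6.1}$$

In a run, any two slots are equal or disjoint. We have seen this for blocks. The slot of a $z$-passage has $\ell-1$ further letters $a$ on each side, so it meets no block. Nor can it meet a different slot of its own kind, since two occurrences of $z$ start at least $W-1$ steps apart.

CLAIM 7. *The root is marked.*

The word $za^{m-\ell}z$ can be read from the root. It contains no block, and it contains $z$ only at offsets $0$ and $R$.

Suppose it is read from another track state, or from a gate state of depth at least $\ell$. All exits are positive, so the path starts a passage at a time strictly between $0$ and $R$. No gate word occurs there.

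Suppose instead that it is read from a gate state of depth $\delta$, with $1\le\delta<\ell$. Both the checkpoint and the last letter of the current gate word would then be $a$. The first fact excludes ordinary words, and the second excludes $z$.

CLAIM 8. *There is no infinite $r$-run.*

Suppose there is one. Distinct tokens have distinct checkpoints, so a slot serves at most $s$ tokens. Call a slot *full* if it serves exactly $s$. A full slot is necessarily a block.

By (6.1), every sufficiently late interval of $R+\ell$ steps contains a checkpoint of every token. Such an interval meets at most $N+2$ slots. Since $(N+2)(s-1)<Ns$, there is a full slot. Let it start at time $t$ and have digit $x$.

The next checkpoints of its tokens form the set $t+R+S_{x'}$, which begins with $q+1$ consecutive steps. None of these steps is the checkpoint of a $z$-passage, because such a checkpoint is not adjacent to any other. So they all carry $b$ and lie in blocks, and they must form the initial run of a block starting at $t+R$. That block contains all $s$ checkpoints. We have shown that a full slot with digit $x$ is followed, exactly $R$ steps later, by a full slot with digit $x'$.

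In particular, each interval $I_k=[t+kR,t+(k+1)R)$, for $k\ge0$, begins with a full slot. Every slot meeting $I_k$ is therefore contained in $I_k$. By (6.1), a token with a checkpoint in $I_k$ has its next one in $I_{k+1}$. Hence, for large $k$, all $Ns$ tokens have a checkpoint in $I_k$.

The interval $I_k$ has room for only $N$ slots. So it has exactly $N$, all full, and their positions recur with period $R$. Consecutive slots are adjacent, except for a single gap of one letter in each period.

Read the $N$ digits between two consecutive gaps as an integer in base $D$, least significant digit first. Since blocks do not overlap, condition (ii) applies at each gap and condition (i) applies elsewhere. Thus the first carry is $1$, the carries are passed on correctly, and the last outgoing carry is $0$. The integer increases by one in every period while remaining below $D^N$. This contradiction proves Claim 8.

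Finally, we construct a long run. For $0\le X\le D^N-2$, let $\rho_X$ consist of the $N$ blocks recording the digits of $X$ and the carries in the addition of $1$, followed by the letter $a$. Consider the word
$$a^\ell\rho_0\rho_1\cdots\rho_{D^N-2}.$$
Use the $r$ positions given by the sets $S_x$ in each $\rho_X$ as checkpoints. For $X\le D^N-3$, the surrounding windows of length $W$ are ordinary gate words. By (6.1), these passages link into $r$ paths, each using one checkpoint of every $\rho_X$.

All these paths are defined from time $R$ to time $(D^N-2)R$. They do not meet during this period, since they would then have a later visit to the root in common. Each visits the root during the last $R$ steps of the period. Lemma 1 therefore gives
$$(D^N-4)R<k_r(\mu)<\infty.$$
Taking $N=\lfloor(n-2^W)/\ell\rfloor$, we obtain
$$\liminf_{n\to\infty}\frac1n\log_2\max_rL_r(n)\ge\frac{q\log_2\binom q{q/2}}{(q+1)^2+3}.$$
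The right-hand side tends to $1$ as $q\to\infty$. □

**7. Discussion.** Restricting the output to two symbols changes neither the leading term of the bound $\binom nr$ for fixed $r$ nor its largest exponential rate. Our examples are irreducible and unifilar, meaning that a state and an output letter determine the next state. Proposition 1 holds for arbitrary real linear representations. The three asymptotic results therefore apply to every class of binary processes between these two.

We have not determined $L_2(n)$ exactly. Theorem 1 shows that $\binom n2-L_2(n)=O(n)$, with a constant that we have not optimized, but it does not decide whether this difference is positive for large $n$. Likewise, the proofs of Theorems 2 and 3 use large gates and say little about the true second-order terms.

All three constructions rely on forbidden words. It would be interesting to know whether a binary HMM can have finite Markov order quadratic in $n$ when every word has positive probability.
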